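\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\J}{\mathbf{j}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\sPol}{\mathscr{P}}
\newcommand{\HG}{\operatorname{H}}

\title{A Counting Proof of the Total Curvature Formula\\ for Random Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cantarella, Grosberg, Kusner, and Shonkwiler proved that a random closed $n$-gon in $\R^3$, drawn from the symmetric measure or the Hopf-Gaussian measure, has expected total curvature $\frac{\pi}{2}n+\frac{\pi}{4}\frac{2n}{2n-3}$. Their proof rests on a series of Bessel function integrals. We replace these with a count: the expected turning angle is $\pi$ times the probability that a shuffled row of $n-1$ red and $n-1$ blue points has ends of different colors. The same count shows that the expected total torsion is $\frac{\pi}{2}n-\frac{\pi}{4}\frac{2n}{2n-5}$.
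\end{abstract}

\section{Introduction}

Closed random polygons are a basic model for ring polymers, and their total curvature $\kappa$, the sum of the turning angles, is one of the simplest statistics to feel the closure constraint. Two independent isotropic edges make an average angle of $\frac{\pi}{2}$, but a polygon which has to return to its starting point turns slightly more than this. For equilateral polygons, the excess was observed numerically by Plunkett et al.~\cite{plunkett} and explained asymptotically by Grosberg~\cite{grosberg}.

Building on work of Hausmann and Knutson~\cite{hk}, Cantarella, Deguchi, and Shonkwiler~\cite{cds} introduced the \emph{symmetric measure} $\sigma$ on the space $\Pol_3(n)$ of closed $n$-gons of length $2$. For this measure the excess is known exactly. The main theorem of Cantarella, Grosberg, Kusner, and Shonkwiler~\cite{cgks} says that for all $n\geq 3$,
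\[
E(\kappa;\Pol_3(n),\sigma)=\frac{\pi}{2}n+\frac{\pi}{4}\frac{2n}{2n-3},
\]
and that the same is true for their \emph{Hopf-Gaussian measure} on closed polygons of variable length. Their proof, which is the only earlier one we know, finds the density of a sum of edges in terms of Bessel functions, deduces the joint density of two edges, and integrates the turning angle against it with the help of hypergeometric, Nicholson, and Legendre identities. At the end, the expected turning angle simplifies to $\pi\frac{n-1}{2n-3}$.

The purpose of this paper is to obtain that fraction directly. A turning angle is $\pi$ times the probability that, with respect to a random vertical direction, one of its edges rises and the other falls (Lemma~\ref{lem:projection}). The rises of the edges are the numbers $|u_i|^2-|v_i|^2$, where $u,v\in\C^n$ are random orthonormal vectors. Our main observation (Proposition~\ref{prop:independent}) is that the joint distribution of the signs of these numbers is unchanged if $u$ and $v$ are \emph{independent} unit vectors instead. The $|u_i|^2$ are then the gaps left by $n-1$ random red points in an interval, and the $|v_i|^2$ are the gaps left by $n-1$ random blue points. What remains is to ask whether the leftmost and rightmost points have the same color (Proposition~\ref{prop:count}). The whole argument is in Section~\ref{sec:curvature}, after the definitions in Section~\ref{sec:measures}, and it assumes no result from~\cite{cgks}. As a by-product, Section~\ref{sec:torsion} finds the exact expected total torsion, a problem posed in~\cite{cgks}.

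The individual tools are not new. Averaging over directions goes back to F\'ary~\cite{fary} and Milnor~\cite{milnor}, and Westenberger~\cite{westenberger} applied it to the expected curvature of a different random knot model. The descriptions of a uniform point of the simplex by a random complex unit vector and by random gaps are standard~\cite{zyczkowski,feller}. Differences of independent random density matrices, including their diagonals, were studied by Mej\'ia, Zapata, and Botero~\cite{mzb}; the matrix in our Proposition~\ref{prop:independent} is the pure-state case of their ensemble. Using invariance to pass between independent vectors and orthonormal frames is also a familiar device, applied recently to another knot model by Kolpakov and Rivin~\cite{kr}. Our contribution is to see that these tools reduce the curvature formula to a count.

\section{The symmetric and Hopf-Gaussian measures}
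\label{sec:measures}

We fix $n\geq3$ and record a polygon, up to translation, by its edge vectors $e_1,\dots,e_n\in\R^3$. The closed polygons form the linear space $\sPol_3(n)=\{\sum e_i=0\}$, and $\Pol_3(n)$ consists of those of length $2$. The total curvature $\kappa$ is the sum over $i$ of the angle in $[0,\pi]$ between $e_i$ and $e_{i+1}$, with indices taken mod $n$.

We will identify distributions by their symmetries, using the following classical fact.

\begin{lemma}\label{lem:unique}
A compact metric space with a continuous transitive action of $U(n)$ carries exactly one invariant Borel probability measure, called the \emph{uniform} measure.
\end{lemma}

Indeed, if $U\in U(n)$ is Haar distributed, then the law of $Ux$ is invariant and is the same for all points $x$. An invariant random point $X$, independent of $U$, is distributed like $UX$, so it has this law too.

\subsection{The Symmetric Measure}

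Write $q\in\Q^n$ as $q=u+v\J$ with $u,v\in\C^n$. The coordinatewise Hopf map sends $q$ to the polygon with edges
\begin{equation}\label{eq:hopf}
e_i=\bar q_i\,\I\,q_i=\bigl(|u_i|^2-|v_i|^2,\ 2\Im(u_i\bar v_i),\ 2\Re(u_i\bar v_i)\bigr),\qquad |e_i|=|q_i|^2 .
\end{equation}
The length and the end-to-end vector of this polygon are
\begin{equation}\label{eq:closure}
L=|u|^2+|v|^2,\qquad s=\bigl(|u|^2-|v|^2,\ 2\Im\langle u,v\rangle,\ 2\Re\langle u,v\rangle\bigr).
\end{equation}
So the polygon lies in $\Pol_3(n)$ exactly when $(u,v)$ lies in the Stiefel manifold $V_2(\C^n)$ of orthonormal $2$-frames~\cite{hk}, on which $U(n)$ acts transitively.

\begin{definition}[\cite{cds}]
The \emph{symmetric measure} $\sigma$ is the law of the polygon~\eqref{eq:hopf} when $(u,v)$ is uniform on $V_2(\C^n)$.
\end{definition}

Almost surely no edge vanishes. The measure $\sigma$ is invariant under permutations of the edges, since permutation matrices are unitary. It is also invariant under rotations. Every rotation of $\R^3$ has the form $e\mapsto\bar p\,e\,p$ for a unit quaternion $p=\alpha+\beta\J$, and this is induced by $q\mapsto qp$, that is, by $(u,v)\mapsto(\alpha u-\bar\beta v,\ \beta u+\bar\alpha v)$. The last map takes frames to frames and commutes with $U(n)$, so it preserves the uniform measure by Lemma~\ref{lem:unique}.

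\subsection{The Hopf-Gaussian Measure}

Now let $q$ follow the standard Gaussian measure $\gamma$ on $\Q^n=\R^{4n}$. The edges~\eqref{eq:hopf} are then independent and isotropic, and their lengths are chi-squared with four degrees of freedom. Hence each edge has density $g(e)=e^{-|e|/2}/(16\pi|e|)$.

\begin{definition}[\cite{cgks}]
The \emph{Hopf-Gaussian measure} $\HG$ on $\sPol_3(n)$ is the law of these edges conditioned on closure. That is, its density on the linear space $\sPol_3(n)$ is proportional to $g(e_1)\cdots g(e_n)$.
\end{definition}

The two measures differ only in scale. This was observed in~\cite{cgks}, and we include a proof to keep the paper self-contained. It is needed only for the Hopf-Gaussian half of the theorem.

\begin{proposition}\label{prop:scale}
A polygon drawn from $\HG$ and rescaled to length $2$ has law $\sigma$.
\end{proposition}

\begin{proof}
The reason is that $\gamma$ and $s$ are both $U(n)$-invariant, so conditioning on $s=0$ keeps the symmetry. Since this event is null, we pass to a limit. Let $\gamma_k$ be $\gamma$ conditioned on $|s|<1/k$, which is an invariant measure.

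The Hopf images of the $\gamma_k$ converge weakly to $\HG$. To check this, write the density of $(e_1,\dots,e_{n-1},s)$ as $p_s=g(e_1)\cdots g(e_{n-1})\,g(s-e_1-\dots-e_{n-1})$. Since $g\in L^2(\R^3)$, Cauchy--Schwarz in the variable $e_1$ gives $\|p_0\|_1\leq\|g\|_2^2$ and $\|p_s-p_0\|_1\leq\|g\|_2\,\|g(\cdot+s)-g\|_2\to0$ as $s\to0$. So the conditional density of $(e_1,\dots,e_{n-1})$ tends in $L^1$ to $p_0/\|p_0\|_1$, which is its density under $\HG$.

The Hopf map is proper, so the $\gamma_k$ are tight, and a subsequence converges weakly to an invariant probability measure with Hopf image $\HG$. Under this measure $s=0$ and $L>0$ almost surely. By~\eqref{eq:closure}, $\sqrt{2/L}\,(u,v)$ is then an orthonormal frame. Its law is invariant, hence uniform, and its Hopf image is the rescaled polygon.
\end{proof}

\section{Expected total curvature}
\label{sec:curvature}

In this section we prove the main theorem of~\cite{cgks}.

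\begin{theorem}\label{thm:main}
For every $n\geq3$,
\[
E(\kappa;\Pol_3(n),\sigma)=E(\kappa;\sPol_3(n),\HG)=\frac{\pi}{2}n+\frac{\pi}{4}\frac{2n}{2n-3}.
\]
\end{theorem}

Rescaling does not change angles, so Proposition~\ref{prop:scale} gives the first equality. From now on $(u,v)$ is a uniform frame, $\theta$ is the turning angle between $e_n$ and $e_1$, and
\[
h_i=|u_i|^2-|v_i|^2
\]
is the first coordinate of $e_i$, which we think of as its rise.

\subsection{From Angles to Signs}

\begin{lemma}\label{lem:projection}
$E(\theta)=\pi\,P(h_1h_n<0)$.
\end{lemma}

\begin{proof}
For a fixed polygon, the unit vectors $w$ with $\langle w,e_1\rangle\langle w,e_n\rangle<0$ form two opposite lunes of angle $\theta$, which cover a fraction $\theta/\pi$ of the sphere. Hence $E(\theta)/\pi$ is the average over $w$ of $P(\langle w,e_1\rangle\langle w,e_n\rangle<0)$. By rotation invariance this probability does not depend on $w$, and we take $w=(1,0,0)$.
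\end{proof}

\subsection{From Orthogonal Vectors to Independent Vectors}

\begin{proposition}\label{prop:independent}
Let $a$ and $b$ be independent uniform unit vectors in $\C^n$. The signs of $h_1,\dots,h_n$ have the same joint distribution as the signs of $|a_1|^2-|b_1|^2,\dots,|a_n|^2-|b_n|^2$.
\end{proposition}

\begin{proof}
By the spectral theorem, $U(n)$ acts transitively by conjugation on the set $\mathcal{O}$ of Hermitian matrices with eigenvalues $1,-1,0,\dots,0$. The matrix $uu^*-vv^*$ lies in $\mathcal{O}$ and its law is invariant.

The Hermitian matrix $aa^*-bb^*$ has trace zero and rank at most two, and it is almost surely nonzero. So its eigenvalues are $\lambda,-\lambda,0,\dots,0$ for some $\lambda>0$. Thus $(aa^*-bb^*)/\lambda$ also lies in $\mathcal{O}$, and its law is also invariant. By Lemma~\ref{lem:unique}, the matrices $uu^*-vv^*$ and $(aa^*-bb^*)/\lambda$ have the same law. Their diagonal entries are $h_i$ and $(|a_i|^2-|b_i|^2)/\lambda$.
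\end{proof}

\subsection{Red and Blue Points}

\begin{proposition}\label{prop:count}
$P(h_1h_n<0)=\dfrac{n-1}{2n-3}$.
\end{proposition}

\begin{proof}
Recall that $|a_1|^2,\dots,|a_n|^2$ are distributed as the successive gaps into which $n-1$ independent uniform points cut $[0,1]$. (Write $a=z/|z|$ with $z$ Gaussian, scaled so that the $|z_i|^2$ are independent exponentials of mean $1$. Their partial sums $t_1<\dots<t_n$ have joint density $e^{-t_n}$, so $t_1/t_n,\dots,t_{n-1}/t_n$ form an ordered uniform sample.)

So drop $n-1$ red points and $n-1$ blue points independently and uniformly into $[0,1]$, and use the red gaps for the $|a_i|^2$ and the blue gaps for the $|b_i|^2$. Then $|a_1|^2<|b_1|^2$ exactly when the leftmost of all the points is red, and $|a_n|^2<|b_n|^2$ exactly when the rightmost is red. By Proposition~\ref{prop:independent}, $P(h_1h_n<0)$ is the probability that these two points have different colors. Whichever point is leftmost, each of the other $2n-3$ is equally likely to be rightmost, and $n-1$ of them have the opposite color.
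\end{proof}

By permutation invariance, all $n$ turning angles have the same expectation. Lemma~\ref{lem:projection} and Proposition~\ref{prop:count} therefore give
\[
E(\kappa;\Pol_3(n),\sigma)=n\pi\,\frac{n-1}{2n-3}=\frac{\pi}{2}n+\frac{\pi}{4}\frac{2n}{2n-3},
\]
and Theorem~\ref{thm:main} is proved. \qed

\section{Expected total torsion}
\label{sec:torsion}

The count has a second application. Let $\tau_i\in[0,\pi]$ be the angle between the binormals $e_{i-1}\times e_i$ and $e_i\times e_{i+1}$, and let $\tau=\sum\tau_i$ be the (unsigned) total torsion. The authors of~\cite{cgks} predicted an expected total torsion of about $\frac{\pi}{2}n-\frac{\pi}{4}$ for large $n$ and asked for the exact value. Berglund~\cite{berglund} later gave bounds for the signed version.

\begin{corollary}
For every $n\geq4$,
\[
E(\tau;\Pol_3(n),\sigma)=E(\tau;\sPol_3(n),\HG)=\frac{\pi}{2}n-\frac{\pi}{4}\frac{2n}{2n-5}.
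\]
\end{corollary}

\begin{proof}
The first equality is again Proposition~\ref{prop:scale}. We have $\tau_n=\pi-\phi$, where $\phi$ is the angle between the projections of $e_{n-1}$ and $e_1$ to the plane $e_n^\perp$. We will show that this projection is the shadow of a random $(n-1)$-gon.

Rotate the polygon by replacing $q$ with $q\bar q_n/|q_n|$. Now $v_n=0$ and $u_n=|q_n|$, so $e_n$ lies along the first axis. Moreover $|q_n|<1$ almost surely, since $|q_n|^2$ is the sum of the squared moduli of two of the $n$ entries in a row of a Haar unitary matrix. Deleting the last coordinates of $u$ and $v$ leaves orthogonal vectors $u',v'\in\C^{n-1}$ with $|u'|>0$ and $|v'|=1$. The rotation depended only on $q_n$, so the law of $(u',v')$ is $U(n-1)$-invariant. Hence $(u'/|u'|,v')$ is uniform on $V_2(\C^{n-1})$, and it defines a polygon $e_1',\dots,e_{n-1}'$ with the symmetric measure on $\Pol_3(n-1)$.

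By~\eqref{eq:hopf}, the last two coordinates of $e_i$ are $|u'|$ times those of $e_i'$, and they are almost surely not both zero. So $\phi/\pi$ is the fraction of unit vectors $w$ in that coordinate plane for which $\langle w,e_1'\rangle\langle w,e_{n-1}'\rangle<0$. For each $w$, this event has probability $\frac{n-2}{2n-5}$, by rotation invariance and Proposition~\ref{prop:count} applied to $(n-1)$-gons. Therefore $E(\tau_n)=\pi-\pi\frac{n-2}{2n-5}=\pi\frac{n-3}{2n-5}$, and the result follows on summing over the $n$ edges.
\end{proof}

\section{Future Directions}

Planar polygons with the symmetric measure come from real frames, and the proof of Proposition~\ref{prop:independent} works just as well with $O(n)$ in place of $U(n)$. However, the squared coordinates of a real unit vector are not uniform gaps, so the count in Proposition~\ref{prop:count} does not carry over. It would be interesting to find a substitute.

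We have also used only two of the $n$ signs described by Proposition~\ref{prop:independent}. The full sign pattern determines the number of local maxima of the height function, which bounds the bridge number, so it should say more about knotting than the mean curvature does. The variance of total curvature seems harder, since it involves heights in two directions at once.

\end{document}
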